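\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[Non-positively curved surfaces in flat spacetimes]{A short proof that non-positively curved closed surfaces embed convexly in flat Lorentzian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Fillastre and Slutskiy showed that a closed surface of non-positive curvature in Alexandrov's sense is isometric to a convex spacelike Cauchy surface of a flat $(2+1)$-spacetime. We give a short proof, which relies neither on an earlier realization theorem nor on Teichm\"uller theory.
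\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A.D.~Alexandrov described the closed convex surfaces of Euclidean space intrinsically, as the spheres carrying a metric of non-negative curvature \cite{Ale}. In Minkowski space the Gauss equation has the opposite sign, and the counterpart of his result is due to F.~Fillastre and D.~Slutskiy. Throughout, $S$ is a closed, connected, oriented surface of genus $g$. A \emph{metric of non-positive curvature} on $S$ is a locally CAT(0) length distance inducing its topology.

\begin{theorem}[\cite{FS}]\label{thm:main}
For every metric $d$ of non-positive curvature on $S$, some flat Lorentzian manifold homeomorphic to $S\times\R$ contains a convex spacelike Cauchy surface which, with its induced distance, is isometric to $(S,d)$.
\end{theorem}

The purpose of this note is to give a simpler proof. The essential case is $g\geq2$, where the statement comes from an equivariant one, for which we need some notation.

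Minkowski space $\R^{2,1}$ carries the quadratic form $Q(z)=\langle z,z\rangle=z_1^2+z_2^2-z_3^2$. Let $I^+(0)=\{Q<0,\ z_3>0\}$. The hyperbolic plane is $\HH^2=I^+(0)\cap\{Q=-1\}$, with metric $h_0$ and group of direct isometries $O_0(2,1)$. A \emph{spacelike convex surface} is the boundary of a closed convex set all of whose support planes are spacelike. Its \emph{induced distance} is the infimum of the lengths $\int Q(\sigma')^{1/2}$ of the Lipschitz curves $\sigma$ on it that join two given points. We write $\Gamma=\pi_1S$, and $(\tilde S,\tilde d)$ for the universal cover of $(S,d)$. A representation $\Gamma\to O_0(2,1)$ is \emph{Fuchsian} if it is faithful and discrete.

\begin{theorem}[\cite{FS}]\label{thm:fuchsian}
Let $g\geq2$ and let $d$ be a metric of non-positive curvature on $S$. There are a Fuchsian representation $\rho$ and a $\rho$-equivariant map $\phi:\tilde S\to I^+(0)$ which is an isometry from $(\tilde S,\tilde d)$ onto a spacelike convex surface with its induced distance.
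\end{theorem}

For smooth metrics of negative curvature this is a theorem of Labourie and Schlenker \cite{LS}. For polyhedral metrics it was obtained, together with uniqueness, by Fillastre \cite{Fil} through infinitesimal rigidity and invariance of domain, and then by Brunswic \cite{Bru} through the Hilbert--Einstein functional. The proof in \cite{FS} starts from the polyhedral theorem. It shows that the holonomies of approximating polyhedra stay in a compact part of Teichm\"uller space, and it establishes a convergence theorem for induced distances. Labeni \cite{Lab} followed the same plan in anti-de Sitter space.

We keep the approximation of $d$ by polyhedral metrics, a classical and purely intrinsic fact, and replace the rest. Write $\phi=u\xi$ with $u>0$ and $\xi\in\HH^2$. The metric induced by $\phi$ is $u^2\xi^*h_0-\dd u^2$. So $\phi$ induces a given metric $|\dd x|^2$ exactly when $\xi$ pulls $h_0$ back to
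\begin{equation}\label{eq:h}
h=\frac{|\dd x|^2+\dd u^2}{u^2}~.
\end{equation}
The only unknown is thus the function $f=u^2$ on $S$, and convexity of the surface becomes the inequality $f''\geq-2$ along geodesics. We use this inequality three times.
\begin{itemize}
\item In the polyhedral case, the largest function that satisfies it and lies below given values at the vertices makes $h$ a hyperbolic cone metric. Brouwer's theorem then provides values for which all the cone angles are $2\pi$.
\item It bounds the Lipschitz constant of $f$ by twice the diameter of $S$. Compactness is then a matter of the Arzel\`a--Ascoli theorem.
\item It makes the derivatives of $f$ along geodesics converge, which identifies the induced distance in the limit.
\end{itemize}

Several ingredients are borrowed. Formula \eqref{eq:h} is a classical device of Darboux. Taking the radii of the vertices as unknowns, and the angles around the radii as obstructions, is Volkov's method, developed in \cite{BI,Bru}. The piecewise quadratic functions below occur in those papers, by way of weighted Delaunay triangulations. Envelopes of values at finitely many points are familiar from Alexandrov's treatment of the Monge--Amp\`ere equation. The inequality $f''\geq-2$ is used in \cite[\S4.2]{FS}, following Schlenker, to bound translation lengths. Lemma~\ref{lem:chord} and the lower bound in Lemma~\ref{lem:bounds} are adapted from \cite[\S4.1]{FS}, and are proved again here. Our contribution is the fixed point argument and the direct passage to the limit. We obtain no uniqueness statement.

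Section~\ref{sec:approx} recalls the approximation theorem. Polyhedral metrics are realized in Section~\ref{sec:poly}, and the realizations are estimated in Section~\ref{sec:bounds}. The two theorems are proved in Section~\ref{sec:proof}. Until the last subsection, $g\geq2$.

\section{Approximation of metrics}\label{sec:approx}

A \emph{polyhedral metric of non-positive curvature} is a flat metric with finitely many cone points, called \emph{vertices}, whose angles $\Theta_v$ are greater than $2\pi$. By Gauss--Bonnet there is at least one vertex. The universal cover is CAT(0). Its geodesics are the broken lines which bend only at vertices, leaving there an angle at least $\pi$ on each side, and they extend to complete geodesics \cite{BH}.

\begin{theorem}[{\cite[Ch.~III, Theorem~10]{AZ}, \cite[\S5.3]{CHRT}}]\label{thm:approx}
If $d$ is a metric of non-positive curvature on $S$, there are polyhedral metrics $d_n$ of non-positive curvature on $S$ with $\sup|d_n-d|\to0$.
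\end{theorem}

The metrics $d_n$ are obtained by replacing the triangles of a fine triangulation by their comparison triangles, which does not decrease angles. The statement with the curvature bound is the one proved in \cite{CHRT}.

To lift this convergence, put $\sys(d)=\inf\{\tilde d(x,\gamma x) : x\in\tilde S,\ \gamma\in\Gamma\setminus\{1\}\}$. This number is positive, as $S$ is compact.

\begin{lemma}\label{lem:lift}
Let $d,d'$ be length distances inducing the topology of $S$, and let $s=\sys(d)/6$. If $|d-d'|\leq\epsilon<s$, then
\[
\tilde d\leq(1+\epsilon/s)\,\tilde d'+\epsilon\qquad\text{and}\qquad\tilde d'\leq(1+\epsilon/s)\,\tilde d+\epsilon~.
\]
\end{lemma}

\begin{proof}
Denote projections to $S$ by a bar. The open $\tilde d$-ball $B$ of centre $x$ and radius $3s$ is disjoint from its translates, and $\tilde d(x,y)=d(\bar x,\bar y)$ for $y\in B$. A path from $x$ of $\tilde d'$-length at most $2s$ projects into the $d$-ball of centre $\bar x$ and radius $3s$, so it stays in $B$.

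Hence $\tilde d'(x,y)\leq s$ implies $y\in B$ and $\tilde d(x,y)\leq\tilde d'(x,y)+\epsilon$. If instead $\tilde d(x,y)\leq s$, a $d'$-shortest path from $\bar x$ to $\bar y$ has length at most $2s$. Its lift from $x$ ends in $B$, hence at $y$, and so $\tilde d'(x,y)\leq\tilde d(x,y)+\epsilon$. In general, cut a shortest path of length $\ell$ into at most $1+\ell/s$ pieces of length at most $s$, and add the inequalities.
\end{proof}

\section{Polyhedral metrics}\label{sec:poly}

In this section and the next, $d$ is a polyhedral metric of non-positive curvature, $D$ is the diameter of $(S,d)$, and $V$ is its set of vertices. Functions on $S$ are identified with $\Gamma$-invariant functions on $\tilde S$.

\begin{definition}
A continuous function $f$ on an open subset of $\tilde S$ is \emph{admissible} if $t\mapsto f(c(t))+t^2$ is convex for every unit speed geodesic $c$ in that set. A geodesic segment is \emph{tight} for $f$ if this function is affine along it.
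\end{definition}

Admissibility is a local property, preserved by taking maxima and by adding constants. In a Euclidean chart with coordinate $y$, it means that $F=f+|y|^2$ is convex, and a segment is tight when $F$ is affine on it. Our goal here is the following.

\begin{proposition}\label{prop:poly}
There are a positive admissible function $f=u^2$ on $S$, a Fuchsian representation $\rho$ and a $\rho$-equivariant homeomorphism $\xi:\tilde S\to\HH^2$ such that $\phi=u\xi$ has the following properties.
\begin{itemize}
\item[(a)] Every point has a neighbourhood made of finitely many flat sectors, on each of which $\phi$ is affine and isometric.
\item[(b)] The function $\Phi$ defined on $I^+(0)$ by $\Phi(\lambda\phi(x))=\lambda$, $\lambda>0$, is concave.
\end{itemize}
\end{proposition}

\subsection{Envelopes}

\begin{lemma}\label{lem:lip}
An admissible function $f$ on $S$ satisfies $\max f-\min f\leq D^2$ and is $2D$-Lipschitz. Its tight segments have length at most $2D$.
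\end{lemma}

\begin{proof}
Let $M=\max f$, and let $c$ be a complete unit speed geodesic with $f(c(0))=M$. The convex function $f(c(t))+t^2$ lies below $M+t^2$ and touches it at $0$, so it is minimal at $0$. Thus $f(c(t))\geq M-t^2$. Every point is within distance $D$ of a maximum point, which gives the first bound.

For any complete unit speed geodesic $c$, convexity now yields
\[
(f\circ c)'(0^+)\leq\frac{f(c(D))+D^2-f(c(0))}{D}\leq2D~.
\]
Reversing $c$ gives $(f\circ c)'(0^-)\geq-2D$, so $f$ is $2D$-Lipschitz. Finally, along a tight segment of length $\ell$ the derivative of $f$ drops by $2\ell$, whence $2\ell\leq4D$.
\end{proof}

For $w\in(0,\infty)^V$, let
\[
f_w=\sup\{f : f\text{ admissible on }S,\ f(v)\leq w_v\text{ for all }v\in V\}~.
\]
By Lemma~\ref{lem:lip} this supremum is finite and Lipschitz, so it is itself admissible. Clearly
\begin{equation}\label{eq:env}
f_w\geq\min_v w_v>0~,\qquad f_w(v)\leq w_v~,\qquad|f_w-f_{w'}|\leq\max_v|w_v-w'_v|~.
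\end{equation}

Call \emph{edge} a geodesic segment of $\tilde S$, of length at most $2D$, which joins two vertices and contains no other. The edges form a locally finite family that does not depend on $w$. They may cross each other.

\begin{lemma}\label{lem:structure}
Let $f=f_w$, and let $x$ not be a vertex. Either $F=f+|y|^2$ is affine near $x$, or $x$ lies on exactly one tight edge and, near $x$, $F$ is affine on each side of that edge.
\end{lemma}

\begin{proof}
We make two observations.

(i) \emph{Every point $z$ other than a vertex is interior to a tight segment.} Otherwise $(z,F(z))$ is an extreme point of the epigraph of $F$ over a small closed flat disc $B$ centred at $z$. It is then not in the convex hull of the part of the epigraph above $\partial B$. So there is an affine function $A$ with $A(z)>F(z)$ and $A<F$ on $\partial B$. Replacing $F$ by $\max(F,A)$ on $B$, and likewise on its translates, contradicts the maximality of $f_w$.

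(ii) \emph{Let $x$ be interior to a tight segment $I$, and let $z\in I$ be interior to a tight segment $I'$ not aligned with $I$. If $[x,z]$ contains no vertex, then $F$ is affine near $x$.} Indeed, work in a convex Euclidean neighbourhood of $[x,z]$, and subtract from $F$ a supporting affine function at $x$. The difference is convex and non-negative. If it vanishes at an interior point of a tight segment, it vanishes on the whole segment. So it vanishes on $I$, then on $I'$, and then on their convex hull, which is a neighbourhood of $x$.

Now take the segment through $x$ given by (i), and prolong it as far as it stays tight without passing a vertex. By Lemma~\ref{lem:lip} we get a segment $I$ of length at most $2D$. If an end $z$ of $I$ is not a vertex, the segment given by (i) at $z$ is not aligned with $I$, by maximality, and (ii) applies. So $F$ is affine near every point that is neither a vertex nor on a tight edge. By (ii) with $z=x$, it is also affine near a crossing of two tight edges. The lemma follows, since the edges are locally finite.
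\end{proof}

\subsection{The hyperbolic cone metric}

Let $f=f_w$ and $u=\sqrt f$, and define $h$ by \eqref{eq:h}, where $|\dd x|^2$ is the flat metric. By Lemma~\ref{lem:structure}, a point other than a vertex lies on the axis $y_2=0$ of Euclidean coordinates in which, near that point,
\[
f=C-y_1^2-y_2^2+2k_\pm y_2\quad\text{for }\pm y_2\geq0~,\qquad k_+\geq k_-~.
\]
Here $C>0$ because $f>0$. Write $k_\pm=\sqrt C\sinh\tau_\pm$ and set
\begin{equation}\label{eq:model}
\phi_0(y)=\bigl(y_1,\ y_2\cosh\tau_\pm,\ \sqrt C+y_2\sinh\tau_\pm\bigr)\quad\text{for }\pm y_2\geq0~.
\end{equation}
This map is affine and isometric on each side of the axis, and $-Q(\phi_0)=f$. It parametrizes an open part of the wedge $\{\Phi_0=1\}$, where
\begin{equation}\label{eq:wedge}
\Phi_0(z)=C^{-1/2}\min_\pm\,(z_3-z_2\tanh\tau_\pm)
\end{equation}
is concave and positively homogeneous. Hence $\phi_0/u$ is a local homeomorphism to $\HH^2$, and it pulls $h_0$ back to $h$. So $h$ is a hyperbolic metric away from the vertices.

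Fix $r_0>0$ so small that the closed balls of radius $r_0$ around the vertices of $\tilde S$ are disjoint Euclidean cones, each meeting only the edges that end at its centre. Let $(r,\theta)$, with $\theta\in\R/\Theta_v\Z$, be polar coordinates on the ball around $v$. By Lemma~\ref{lem:structure}, $F$ is affine on each sector between consecutive edges, so
\begin{equation}\label{eq:polar}
f=f(v)+r\,q(\theta)-r^2~.
\end{equation}
The function $q$ is continuous and is \emph{sinusoidal}, that is, a linear combination of $\cos\theta$ and $\sin\theta$, between consecutive directions of edges. Lemma~\ref{lem:lip} gives $q^2+q'^2\leq4D^2$.

Call \emph{corner} a direction at which $q'$ jumps. Call two directions \emph{opposite} if both arcs between them have length at least $\pi$. A function of the form \eqref{eq:polar}, with $q$ continuous and piecewise sinusoidal, is admissible on the ball if and only if
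\begin{equation}\label{eq:adm}
q'\text{ jumps upwards at corners, and }q(\theta_1)+q(\theta_2)\geq0\text{ for opposite }\theta_1,\theta_2.
\end{equation}
The two conditions account for the geodesics that miss $v$ and for those that pass through $v$, respectively.

Cut the ball into sectors of angle less than $\pi$ on which $F$ is affine. On each of them $f=C-|y|^2$ in suitable coordinates, and $y\mapsto(y,\sqrt C)/u$ identifies $h$ with the metric of a hyperbolic sector with geodesic sides. So $v$ is a cone point of $h$.

To find its angle, put $p=q/(2u(v))$. At $v$, the metric $h$ of a sector is proportional to the Euclidean metric of the graph of $r\,p(\theta)$. The cone angle is therefore the length of the spherical curve with longitude $\theta$ and latitude $\arctan p(\theta)$:
\begin{equation}\label{eq:omega}
\omega_v(w)=\int_0^{\Theta_v}\frac{\sqrt{1+p^2+p'^2}}{1+p^2}\,\dd\theta~,\qquad\text{where}\quad p^2+p'^2\leq\frac{D^2}{f_w(v)}~.
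\end{equation}
By \eqref{eq:env} and \eqref{eq:polar}, $p$ depends continuously on $w$ in the uniform norm. On each of finitely many fixed arcs it stays in a two-dimensional space of functions, so the same holds for $p'$. Thus \emph{$\omega_v$ is a continuous function of $w$.}

\subsection{Removing the singularities}

\begin{lemma}\label{lem:touch}
If $\omega_v(w)<2\pi$, then $f_w(v)=w_v$.
\end{lemma}

\begin{proof}
Suppose that $q(\theta_1)+q(\theta_2)=0$ for two opposite directions. On either arc between them, rescale the longitude so that it varies by exactly $\pi$. This does not lengthen the spherical curve, and it makes its ends antipodal. So each of the two arcs contributes at least $\pi$ to $\omega_v$, a contradiction.

Hence $q(\theta_1)+q(\theta_2)>0$ on the compact set of opposite pairs. In particular, $q$ is not sinusoidal on any arc of length $\pi$, so its corners cut the circle into arcs shorter than $\pi$. Let $\eta$ be equal to $1$ at the corners and sinusoidal on these arcs. Then $\eta\geq1$. For small $\delta>0$, the function $q-\delta\eta$ still satisfies \eqref{eq:adm}. So for $0<\epsilon<\delta r_0$ the function
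\[
\max\bigl(f_w,\ f_w+\epsilon-\delta r\eta(\theta)\bigr)
\]
is admissible on the ball, agrees with $f_w$ near its boundary, and equals $f_w(v)+\epsilon$ at $v$. If $f_w(v)<w_v$, making this change at all the lifts of $v$, with $\epsilon$ small, contradicts the maximality of $f_w$.
\end{proof}

\begin{lemma}\label{lem:brouwer}
There is $w$ such that $\omega_v(w)=2\pi$ for all $v\in V$.
\end{lemma}

\begin{proof}
Consider $w$ in the cube $[a,b]^V$, where $0<a<b$.

Suppose that $w_v=b$. If $f_w(v)<b$, then $\omega_v\geq2\pi$ by Lemma~\ref{lem:touch}. If $f_w(v)=b$, then \eqref{eq:omega} gives $\omega_v\geq\Theta_v(1+D^2/b)^{-1/2}$. Since $\Theta_v>2\pi$, for large $b$ we have $\omega_v\geq2\pi$ in both cases.

Suppose that $w_v=a$, and let $\kappa=r_0/2$. The function equal to $a+\max(0,\kappa r-r^2)$ on the balls around the vertices, and to $a$ elsewhere, is admissible by \eqref{eq:adm}. So it lies below $f_w$. Both functions equal $a$ at $v$, hence $q\geq\kappa$, and \eqref{eq:omega} gives
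\[
\omega_v\leq\Theta_v\,\frac{4a}{\kappa^2}\sqrt{1+D^2/a}~.
\]
For small $a$ this is less than $2\pi$.

Fix $a$ and $b$ that work for all $v$. By Brouwer's theorem, the continuous map of the cube to itself with components
\[
\min\bigl(b,\ \max(a,\ w_v+2\pi-\omega_v(w))\bigr)
\]
has a fixed point $w$. At this point, $\omega_v<2\pi$ would force $w_v=b$, and $\omega_v>2\pi$ would force $w_v=a$. Both have just been excluded.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:poly}]
Take $f=f_w$, with $w$ given by Lemma~\ref{lem:brouwer}. Then $(S,h)$ is a closed hyperbolic surface without singularities. Let $\xi:\tilde S\to\HH^2$ be its developing map and $\rho$ its holonomy. Up to linear isometries, $\phi=u\xi$ agrees with \eqref{eq:model} near each point other than a vertex, and with $y\mapsto(y,\sqrt C)$ on the sectors at a vertex. This proves (a).

By \eqref{eq:wedge}, the continuous function $\Phi$ is locally concave outside the countably many rays through the images of the vertices. Every segment in $I^+(0)$ is a limit of segments that miss these rays, which proves (b).
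\end{proof}

\section{Uniform bounds}\label{sec:bounds}

We now bound the maps $u$, $\xi$, $\phi$ of Proposition~\ref{prop:poly} in terms of $g$, $D$ and $\sys(d)$ alone. If $c$ is a broken line in $\tilde S$ with constant speed $\ell$, and $U=u\circ c$, then by \eqref{eq:h}
\begin{equation}\label{eq:speed}
\|(\xi\circ c)'\|_{\HH^2}=\frac{\sqrt{\ell^2+U'^2}}{U}
\end{equation}
except at isolated times. We shall also use the identity
\begin{equation}\label{eq:cos}
Q(\phi(x)-\phi(y))=2u(x)u(y)\cosh d_{\HH^2}(\xi(x),\xi(y))-u(x)^2-u(y)^2~.
\end{equation}

\begin{lemma}\label{lem:chord}
For all $x,y\in\tilde S$, we have $Q(\phi(x)-\phi(y))\geq\tilde d(x,y)^2$.
\end{lemma}

\begin{proof}
Write the hyperbolic segment from $\xi(x)$ to $\xi(y)$ as $\xi\circ c$. The curve $\phi\circ c$ lies in a plane through the origin, so $c$ is a broken line. Parametrize it by arc length on $[0,\ell]$, where $\ell\geq\tilde d(x,y)$. By \eqref{eq:speed}, $\xi\circ c$ has the same length as the curve $t\mapsto(t,U(t))$ in the Poincar\'e half-plane. The distance formula of that model gives
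\[
\cosh d_{\HH^2}(\xi(x),\xi(y))\geq\frac{\ell^2+u(x)^2+u(y)^2}{2u(x)u(y)}~,
\]
and we conclude by \eqref{eq:cos}.
\end{proof}

\begin{lemma}\label{lem:bounds}
Let $m=\min u$. Then $u$ is $(D/m)$-Lipschitz, $\xi$ is $m^{-1}\sqrt{1+D^2/m^2}$-Lipschitz, and
\[
\frac{\sys(d)}{4g}\leq u\leq3D~.
\]
\end{lemma}

\begin{proof}
The Lipschitz bounds follow from Lemma~\ref{lem:lip} and \eqref{eq:speed}. The other two bounds come from the fact that $\HH^2/\rho(\Gamma)$ has area $4\pi(g-1)$.

If $m\geq2D$, the Lipschitz bound on $\xi$ shows that $\HH^2/\rho(\Gamma)$ has diameter less than $1$. Its area is then at most $2\pi(\cosh1-1)<4\pi$, which is false. So $m<2D$, and $u^2\leq m^2+D^2<5D^2$ by Lemma~\ref{lem:lip}.

Given $x$, choose $\gamma\neq1$ that minimizes $d_{\HH^2}(\xi(x),\xi(\gamma x))$, and call the minimum $2R$. The open disc of centre $\xi(x)$ and radius $R$ embeds in the quotient. Comparing areas, $\cosh R\leq2g-1$. By Lemma~\ref{lem:chord} and \eqref{eq:cos},
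\[
\sys(d)\leq\tilde d(x,\gamma x)\leq2u(x)\sinh R\leq4g\,u(x)~.\qedhere
\]
\end{proof}

\section{Proof of Theorems~\ref{thm:fuchsian} and~\ref{thm:main}}\label{sec:proof}

\subsection{The limit map}

Let $d$ be any metric of non-positive curvature on $S$. Take the metrics $d_n$ of Theorem~\ref{thm:approx}, and let $u_n,\xi_n,\rho_n,\phi_n,\Phi_n$ be given by Proposition~\ref{prop:poly}. After composing with elements of $O_0(2,1)$, we may assume that all the $\xi_n$ send a base point $x_0$ to the same point $o$.

By Lemma~\ref{lem:lift}, $\tilde d_n\to\tilde d$ uniformly on compact sets, and $\sys(d_n)$ stays away from $0$. The diameters of the $d_n$ are bounded. So Lemma~\ref{lem:bounds} provides positive constants $\alpha,\beta,\Lambda$ such that $\alpha\leq u_n\leq\beta$, and such that $u_n$ and $\xi_n$ are $\Lambda$-Lipschitz for $\tilde d_n$. By Lemma~\ref{lem:lift} again, these maps are equicontinuous for $\tilde d$.

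Passing to a subsequence, $u_n\to u$ and $\xi_n\to\xi$ uniformly on compact sets. For each $\gamma$ the points $\rho_n(\gamma)o=\xi_n(\gamma x_0)$ are bounded, and $O_0(2,1)$ acts properly on $\HH^2$. So we may also assume that $\rho_n$ converges to a representation $\rho$. The maps $\xi$ and $\phi=u\xi$ are $\rho$-equivariant, and Lemma~\ref{lem:chord} passes to the limit:
\begin{equation}\label{eq:chord}
Q(\phi(x)-\phi(y))\geq\tilde d(x,y)^2~.
\end{equation}

If $\xi(x)=\xi(y)$, the left side of \eqref{eq:chord} is non-positive, so $x=y$. Thus $\xi$ is injective. Next, let $z\in\HH^2$ and $x_n=\xi_n^{-1}(z)$. By Lemma~\ref{lem:chord} and \eqref{eq:cos},
\[
\tilde d_n(x_0,x_n)^2\leq2\beta^2\cosh d_{\HH^2}(o,z)~,
\]
so $(x_n)$ is bounded for $\tilde d$, by Lemma~\ref{lem:lift}. Each of its limit points is sent to $z$ by $\xi$. Hence $\xi$ is bijective and $\xi_n^{-1}\to\xi^{-1}$ pointwise. By invariance of domain, $\xi$ is a homeomorphism. It conjugates the action of $\Gamma$ by deck transformations to $\rho$, so $\rho$ is Fuchsian.

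\subsection{Convexity}

Define $\Phi$ on $I^+(0)$ by $\Phi(\lambda\phi(x))=\lambda$. On $\HH^2$, the functions $\Phi_n=1/(u_n\circ\xi_n^{-1})$ converge pointwise to $1/(u\circ\xi^{-1})=\Phi$. By homogeneity they converge on $I^+(0)$, so $\Phi$ is concave. The set $K=\{\Phi\geq1\}$ is therefore convex. It is closed in $\R^{2,1}$ because $u\geq\alpha$, and its boundary is $\Sigma=\phi(\tilde S)$.

Consider a support plane at $z\in\Sigma$, that is, a non-zero linear form $\mu=-\langle\cdot,\nu\rangle$ with $\mu\geq\mu(z)$ on $K$. As $K$ contains a half-line of every ray of $I^+(0)$, we have $\mu\geq0$ on $I^+(0)$. So $\nu$ is future timelike or future lightlike, and $\mu(z)>0$. As $K$ contains $\beta\HH^2$, we get $\inf_{\HH^2}\mu>0$, and $\nu$ cannot be lightlike. Thus $\Sigma$ is a spacelike convex surface, and $K$ lies to the future of its support planes.

\subsection{The induced distance}

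Fix $x,y\in\tilde S$, and let $\ell=\tilde d(x,y)$.

Let $\sigma$ be a Lipschitz curve in $\Sigma$ from $\phi(x)$ to $\phi(y)$. By \eqref{eq:chord}, the function $t\mapsto\tilde d(x,\phi^{-1}(\sigma(t)))$ is Lipschitz, and its derivative is at most $Q(\sigma')^{1/2}$ almost everywhere. So $\sigma$ has length at least $\ell$.

It remains to find such a curve of length at most $\ell$. Let $c_n:[0,1]\to\tilde S$ be the $\tilde d_n$-geodesic from $x$ to $y$, with constant speed $\ell_n\to\ell$. By Lemma~\ref{lem:lift} and the Arzel\`a--Ascoli theorem, a subsequence converges uniformly to a curve $c$. The $\Lambda\ell_n$-Lipschitz maps $U_n=u_n\circ c_n$ and $\zeta_n=\xi_n\circ c_n$ converge uniformly to $U=u\circ c$ and $\zeta=\xi\circ c$. So $\sigma=U\zeta=\phi\circ c$ is a Lipschitz curve in $\Sigma$ from $\phi(x)$ to $\phi(y)$.

By admissibility, the functions $U_n(t)^2+\ell_n^2t^2$ are convex. When convex functions converge, their derivatives converge almost everywhere. Hence $U_n'\to U'$ almost everywhere. By \eqref{eq:speed} and dominated convergence, for $t_1<t_2$,
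\[
d_{\HH^2}(\zeta(t_1),\zeta(t_2))\leq\lim_n\int_{t_1}^{t_2}\frac{\sqrt{\ell_n^2+U_n'^2}}{U_n}=\int_{t_1}^{t_2}\frac{\sqrt{\ell^2+U'^2}}{U}~.
\]
Differentiating, $U^2Q(\zeta')\leq\ell^2+U'^2$ almost everywhere. Therefore
\[
Q(\sigma')=U^2Q(\zeta')-U'^2\leq\ell^2~,
\]
and $\sigma$ has length at most $\ell$. This completes the proof of Theorem~\ref{thm:fuchsian}. \qed

\subsection{The quotient}

We finally prove Theorem~\ref{thm:main}. For $g\geq2$, the flat manifold $L=I^+(0)/\rho(\Gamma)$ is $\HH^2/\rho(\Gamma)\times(0,\infty)$ with the metric $t^2h_0-\dd t^2$. By Theorem~\ref{thm:fuchsian}, the convex spacelike surface $\Sigma/\rho(\Gamma)\subset L$ is isometric to $(S,d)$. Along an inextensible causal curve of $L$, the coordinate $t$ takes all positive values, so the curve meets this surface. It does so only once, because by \eqref{eq:chord} no two points of $\Sigma$ are causally related.

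The case $g=0$ does not occur, since $\tilde S$ is contractible by the Cartan--Hadamard theorem \cite[II.4.1]{BH}. If $g=1$, the flat torus theorem \cite[II.7.1]{BH} gives an isometrically embedded Euclidean plane in $\tilde S$. This plane is closed, and it is open by invariance of domain. So $d$ is flat, and we take the surface $S\times\{0\}$ in $S\times\R$ with the metric $|\dd x|^2-\dd t^2$. \qed

\end{document}
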